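\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}

\numberwithin{equation}{section}

\begin{document}

\title[The Boca--Zaharescu norm estimate]
{A short proof of the Boca--Zaharescu estimate for almost Mathieu operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $U$ and $V$ be unitaries with $UV=e^{2\pi i\theta}VU$, and let
$H_{\theta,\lambda}=U+U^*+\frac{\lambda}{2}(V+V^*)$. We give a short
algebraic proof that
\begin{equation*}
\| H_{\theta,\lambda}\|^2 \leq 4+\lambda^2-(1-\cot \pi\theta)
\bigg( 1-\sqrt{1-\frac{\vert \sin 4\pi\theta\vert}{2}}\,\bigg)
\min (4,\lambda^2)
\end{equation*}
whenever $\lambda\in\R$ and $1/4\leq\theta\leq 1/2$. This contains the
theorem of Boca and Zaharescu, which has $\sin^2 4\pi\theta$ in place of
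$\vert\sin 4\pi\theta\vert$. The proof applies one elementary operator
inequality twice, to the pair $(U,V)$ and to the pair $(U^2,V^2)$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\theta$ and $\lambda$ be real numbers, and let $U,V$ be unitaries in
a unital $C^*$-algebra which satisfy
\begin{equation}\label{I1}
UV=e^{2\pi i\theta}VU .
\end{equation}
The associated almost Mathieu operator is
\begin{equation*}
H_{\theta,\lambda}=U+U^*+\frac{\lambda}{2}\,(V+V^*),
\end{equation*}
and $H_{\theta,2}$ is known as the Harper operator. Our estimates hold
for every pair satisfying \eqref{I1}. Thus they cover the generators of
the rotation algebra $A_\theta$, as well as the discrete Schr\"odinger
operator on $\ell^2(\Z)$ with potential
$\lambda\cos 2\pi(n\theta+\phi)$, for any phase $\phi$.

B\'eguin, Valette and \.Zuk (\cite{BVZ}) were led to the norm of
$H_{\theta,2}$ by the random walk on the discrete Heisenberg group, and
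conjectured that it is at most $2\sqrt{2}$ when $\theta\in[1/4,1/2]$.
Boca and Zaharescu (\cite{BZ}) settled the conjecture by showing that
\begin{equation}\label{I2}
\| H_{\theta,\lambda}\|\leq\sqrt{4+\lambda^2}
\qquad \theta\in[1/4,1/2],\ \lambda\in\R .
\end{equation}
Their main theorem\footnote{Theorem 3.3 of \cite{BZ}. Statements and
formulas from \cite{BZ}, \cite{MS} and \cite{Oz} are numbered as in the
arXiv versions.} is the stronger bound, for the same $\theta$ and
$\lambda$,
\begin{equation}\label{I3}
\| H_{\theta,\lambda}\|^2 \leq 4+\lambda^2-(1-\cot \pi\theta)
\bigg( 1-\sqrt{\frac{1+\cos^2 4\pi\theta}{2}}\,\bigg)\min (4,\lambda^2).
\end{equation}
The norm of $H_{\theta,\lambda}$ has since played a role in dilation
theory (\cite{GS}, see also \cite{SL}) and in work on property (T)
(\cite{Oz}).

The proof of \eqref{I3} in \cite{BZ} uses the continuity of the norm in
$\theta$ to pass to rational $\theta$, and then replaces
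$H_{\theta,\lambda}$ by a particular finite matrix. It derives a series
of identities for the entries of an eigenvector, treats two cases
according to the size of a cross term, and optimizes the threshold
between them. A separate trigonometric maximization and Aubry--Andr\'e
duality complete the argument. Ozawa (\cite[Theorem 2]{Oz}) gave a
concise account of one of these identities, for arbitrary real unit
vectors, but his aim was a different bound and he did not reprove
\eqref{I3}.

The purpose of this note is to obtain \eqref{I3} directly from
\eqref{I1}, using only the basic properties of the order on self-adjoint
operators. In Section 2 we prove \eqref{I2} with an explicit positive
remainder. In Section 3 we bound this remainder from below and arrive,
for $\theta\in[1/4,1/2]$ and $\lambda\in\R$, at
\begin{equation}\label{I4}
\| H_{\theta,\lambda}\|^2 \leq 4+\lambda^2-(1-\cot \pi\theta)
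\bigg( 1-\sqrt{1-\frac{\vert\sin 4\pi\theta\vert}{2}}\,\bigg)
\min (4,\lambda^2).
\end{equation}
This implies \eqref{I3}, and is strictly stronger unless $\lambda=0$ or
$\theta\in\{1/4,3/8,1/2\}$.

Section 4 is a complement and is not needed for \eqref{I3} or
\eqref{I4}. There the same method gives
\begin{equation}\label{I5}
\| H_{\theta,\lambda}\|^2\leq 4+\lambda^2+4\vert\lambda\vert\,
\frac{1-\tan\pi\theta}{1+\tan\pi\theta}
\qquad \theta\in[0,1/4],\ \lambda\in\R .
\end{equation}
This sharpens \cite[Theorem 2.1(ii)]{BZ}, where the denominator is
$1+\tan^2\pi\theta$. The lower bounds of \cite{BZ} are not considered
here.

Several ingredients have appeared before, although we prove all of them.
The identity \eqref{2.2} is due to Massar and Spindel
(\cite[Appendix B, Lemma 1]{MS}), who combined it with Robertson's
commutator inequality to get an uncertainty relation for $U$ and $V$. The
square used for \eqref{2.3} occurs in coordinates in \cite[(2.7)]{BZ} and
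in \cite[Theorem 2]{Oz}, and the estimate in Lemma \ref{L3.1} occurs in
the proof of the latter. A weaker form of Corollary \ref{C3.2}, written
in coordinates, is \cite[Lemma 3.1]{BZ}. The simplification comes from
two observations. First, the cross term in $H_{\theta,\lambda}^2$ is
absorbed, as an operator, by a fraction $\cot\pi\theta$ of the negative
term, so that no eigenvectors or cases are needed. Second, what is left
of the negative term is controlled by a Harper operator at frequency
$4\theta$, to which the same inequality applies.

\section{An operator form of the inequality
$\| H_{\theta,\lambda}\|\leq\sqrt{4+\lambda^2}$}

For the moment $\theta$ is any real number. We put $c=\cos\pi\theta$,
$s=\sin\pi\theta$, and write
\begin{equation*}
U=A+iX,\qquad V=B+iY
\end{equation*}
with $A,B,X,Y$ self-adjoint. We also set
\begin{equation*}
S=AB+BA,\qquad T_\lambda=4X^2+\lambda^2Y^2\geq 0 .
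\end{equation*}
Since $H_{\theta,\lambda}=2A+\lambda B$ and $A^2+X^2=B^2+Y^2=1$, we have
\begin{equation}\label{2.1}
H_{\theta,\lambda}^2=4+\lambda^2-T_\lambda+2\lambda S .
\end{equation}

For $j,k\in\{1,-1\}$, relation \eqref{I1} gives
$(c-ijks)U^jV^k=(c+ijks)V^kU^j$, that is,
\begin{equation*}
s\,(U^jV^k+V^kU^j)=-ic\,jk\,(U^jV^k-V^kU^j).
\end{equation*}
We add these four equalities. As $\sum_j U^j=2A$ and $\sum_j jU^j=2iX$,
and similarly for $V$, the result is
\begin{equation}\label{2.2}
sS=ic\,(XY-YX).
\end{equation}
On the other hand, for both choices of sign,
\begin{equation*}
T_\lambda\pm 2i\lambda(XY-YX)
=(2X\pm i\lambda Y)^*(2X\pm i\lambda Y)\geq 0 .
\end{equation*}
Multiplying by $\vert c\vert$ and using \eqref{2.2}, we obtain
\begin{equation}\label{2.3}
2\lambda\vert s\vert\, S\leq\vert c\vert\, T_\lambda
\qquad \theta,\lambda\in\R .
\end{equation}

\begin{thm}\label{T2.1}
If $\theta\in[1/4,1/2]$ and $\lambda\in\R$, then
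\begin{equation}\label{2.4}
H_{\theta,\lambda}^2\leq 4+\lambda^2-(1-\cot\pi\theta)\,T_\lambda .
\end{equation}
In particular, \eqref{I2} holds.
\end{thm}

{\sl Proof.}
Here $s>0$ and $0\leq c\leq s$, so \eqref{2.3} reads
$2\lambda S\leq(\cot\pi\theta)\,T_\lambda$, with $\cot\pi\theta\leq 1$.
Insert this into \eqref{2.1}.
\qed

\section{The sharper upper bound for $\theta\in[1/4,1/2]$}

It remains to bound $T_\lambda$ from below. The next two statements hold
for every real $\theta$ and all unitaries $U,V$ satisfying \eqref{I1}.

\begin{lem}\label{L3.1}
We have
\begin{equation*}
\| U+U^*+V+V^*\|^2\leq 16-8\vert\sin\pi\theta\vert .
\end{equation*}
\end{lem}

{\sl Proof.}
By \eqref{2.3}, $4\vert s\vert S\leq\vert c\vert T_2\leq T_2$. Since
$\| S\|\leq 2$, it follows from \eqref{2.1} that
\begin{equation*}
H_{\theta,2}^2=8-T_2+4S\leq 8+4(1-\vert s\vert)S\leq 16-8\vert s\vert .
\end{equation*}
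\qed

\begin{cor}\label{C3.2}
We have
\begin{equation*}
X^2+Y^2\geq 1-\sqrt{1-\frac{\vert\sin 4\pi\theta\vert}{2}}\, .
\end{equation*}
\end{cor}

{\sl Proof.}
The unitaries $U^2$ and $V^2$ satisfy \eqref{I1} with $4\theta$ in place
of $\theta$. Lemma \ref{L3.1}, applied to this pair, gives
\begin{equation*}
4(X^2+Y^2)=4-(U^2+U^{-2}+V^2+V^{-2})
\geq 4-\sqrt{16-8\vert\sin 4\pi\theta\vert}\, .
\end{equation*}
\qed

\begin{thm}\label{T3.3}
The inequalities \eqref{I4} and \eqref{I3} hold for all
$\theta\in[1/4,1/2]$ and all $\lambda\in\R$.
\end{thm}

{\sl Proof.}
Since $T_\lambda\geq\min(4,\lambda^2)(X^2+Y^2)$ and
$1-\cot\pi\theta\geq 0$, inequality \eqref{I4} follows from \eqref{2.4}
and Corollary \ref{C3.2}. It implies \eqref{I3} because
\begin{equation*}
1-\frac{\vert\sin 4\pi\theta\vert}{2}\leq 1-\frac{\sin^2 4\pi\theta}{2}
=\frac{1+\cos^2 4\pi\theta}{2}\, .
\end{equation*}
\qed

\section{An upper bound for $\theta\in[0,1/4]$}

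In this range $t=\tan\pi\theta$ lies in $[0,1]$, and \eqref{2.3} becomes
\begin{equation}\label{4.1}
2\lambda tS\leq T_\lambda .
\end{equation}
The choice $\lambda=2$ gives $tS\leq X^2+Y^2$, while $(A-B)^2\geq 0$
gives $S\leq A^2+B^2$. Adding the two, we find
\begin{equation}\label{4.2}
(1+t)S\leq 2 .
\end{equation}

\begin{thm}\label{T4.1}
The inequality \eqref{I5} holds for all $\theta\in[0,1/4]$ and all
$\lambda\in\R$.
\end{thm}

{\sl Proof.}
Replacing $V$ by $-V$ if necessary, we take $\lambda\geq 0$. Then
\eqref{2.1}, \eqref{4.1} and \eqref{4.2} yield
\begin{equation*}
H_{\theta,\lambda}^2\leq 4+\lambda^2+2\lambda(1-t)S
\leq 4+\lambda^2+4\lambda\,\frac{1-t}{1+t}\, .
\end{equation*}
\qed

\begin{thebibliography}{9}

\bibitem{BVZ}
C. B\'eguin, A. Valette and A. \.Zuk, \emph{On the spectrum of a random
walk on the discrete Heisenberg group and the norm of Harper's operator},
J. Geom. Phys. \textbf{21} (1997), 337--356.

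\bibitem{BZ}
F. P. Boca and A. Zaharescu, \emph{Norm estimates of almost Mathieu
operators}, J. Funct. Anal. \textbf{220} (2005), 76--96;
arXiv:math-ph/0201028.

\bibitem{GS}
M. Gerhold and O. Shalit, \emph{Dilations of $q$-commuting unitaries},
arXiv:1902.10362.

\bibitem{MS}
S. Massar and P. Spindel, \emph{Uncertainty relation for the discrete
Fourier transform}, Phys. Rev. Lett. \textbf{100} (2008), 190401;
arXiv:0710.0723.

\bibitem{Oz}
N. Ozawa, \emph{A substitute for Kazhdan's property (T) for universal
non-lattices}, arXiv:2207.05272.

\bibitem{SL}
E. Shchukin and P. van Loock, \emph{A counterexample to the Harper-norm
silver-mean conjecture}, arXiv:2611.23265.

\end{thebibliography}

\end{document}
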